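# Trees and rings are the only obstructions to graph-constrained group testing

Claude

*Autonomous unpublished manuscript*

## Abstract

In graph-constrained group testing, up to $d$ of the $m$ edges of a network have failed, and they must be located by non-adaptive tests that are connected subgraphs. Earlier work gives sufficient conditions for few tests to be enough, such as a large minimum cut, rapid mixing, or edge expansion.

We give a condition that is both necessary and sufficient, up to polynomial factors, for every graph and every $d$. A graph is hard only if it can be split into many parts, arranged along a tree or around a ring, with at most $d$ edges passing over each gap. If the largest such arrangements have $p$ and $\ell$ parts, then the smallest $d$-disjunct family of connected tests has size between $\max(p,\ell)$ and $O(p\ell\, d^6\log m)$. If $p$ and $\ell$ are measured at width $1.01d$ instead, the upper bound becomes $p\ell$ times the classical $O(d^2\log(m/d))$. The tests can be built in polynomial time, and the first bound can be achieved deterministically with one more logarithm.

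The main tool is a theorem about trees that avoid small sets of failures. It applies at edge connectivity $d+1$, about half of what tree packing requires.

## 1 Introduction

Imagine that a few links of a large network have gone dead, and that your only tool for finding them is a probe. A probe travels over a connected set of links of your choosing, and it arrives exactly when none of them is dead. The routes must be installed beforehand, so no probe may depend on the fate of another. How many probes do you need to locate any $d$ dead links among $m$?

If a probe could use an arbitrary set of links, this would be classical group testing, where $O(d^2\log(m/d))$ tests suffice. Requiring connected tests gives *graph-constrained group testing* [HPWYC07, CKMS12]. The requirement can be ruinous: a path needs $\Omega(m)$ tests [HPWYC07]. It can also be free: Spang and Wootters [SW18] showed that the classical bound holds on good edge expanders.

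**The question.** Spang and Wootters organized their paper around the following problem.

> **Question 1.** On which graphs are connected tests about as efficient as unconstrained tests?

They observed that expansion is not the whole answer, pointing to the hypercube, and asked for a more general quantity. They also asked for a deterministic construction.

**Contributions.** We introduce two parameters, $\mathrm{tree}_d(G)$ and $\mathrm{ring}_d(G)$. They count the parts in the largest layout of $G$ on a tree, or on a cycle, in which at most $d$ edges pass over each gap (Definition 2). Let $t_d(G)$ be the least size of a $d$-disjunct family of connected tests.

- **A characterization for all graphs.** For every $G$ and $d$,
$$\max\{\mathrm{tree}_d(G),\mathrm{ring}_d(G)\}\ \le\ t_d(G)\ \le\ O(d^6\log m)\cdot \mathrm{tree}_d(G)\cdot\mathrm{ring}_d(G).$$
So $\mathrm{poly}(d,\log m)$ tests suffice if and only if both parameters are $\mathrm{poly}(d,\log m)$. The width on the two sides is the same $d$.

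- **The classical bound.** If both parameters are bounded at width $(1+\delta)d$ for a constant $\delta>0$, then $O(d^2\log(m/d))$ tests suffice. For fixed $d$ we also get an exact criterion. There are designs with $O(\log m)$ tests that certify every healthy edge by a constant fraction of the tests if and only if both parameters are bounded at width $d$.

- **Efficient constructions.** A randomized polynomial-time algorithm attains these upper bounds. A deterministic one attains the first of them up to a factor $O(\log m)$.

- **Trees that avoid failures.** A $(2d+2)$-edge-connected graph has $d+1$ disjoint spanning trees, so any $d$ failures miss one of them. We show that connectivity $d+1$ already gives a short list of trees with this property, unless the graph has a long ring of width $d$ (Theorem 9).

| Source | Graphs | Number of tests |
|---|---|---|
| [HPWYC07] | minimum cut about $2d$ or more | $O(d^3\log_d m)$ |
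| [CKMS12] | regular, mixing time $\tau$, degree $\Omega(d\tau^2)$ | $O(\tau^2d^2\log(m/d))$ |
| [SW18] | $(\beta,\alpha)$-edge expanders, $\alpha\ge(\frac12+\delta)d$ | $O_\delta(\beta^{-1}d^2\log(m/d))$ |
| Theorem 5 | all | at least $\max\{\mathrm{tree}_d,\mathrm{ring}_d\}$ |
| Theorem 5 | all | $O(\mathrm{tree}_d\,\mathrm{ring}_d\,d^6\log m)$ |
| Theorem 5 | all, with $D=\lfloor(1+\delta)d\rfloor$ | $O_\delta(\mathrm{tree}_D\,\mathrm{ring}_D\,d^2\log(3m/d))$ |

*Table 1: General bounds. The first two rows follow the summary in [SW18].*

The characterization is polynomial rather than exact, since the lower bound is a maximum and the upper bound is a product. Proposition 8 shows that the product cannot be removed from a bound in terms of these two parameters.

**Organization.** Section 2 fixes definitions, and Section 3 discusses related work. Section 4 states the results, proves the lower bounds and works through examples. Section 5 proves the upper bounds.

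## 2 Setup and Preliminaries

**Graph-theoretic preliminaries.** Graphs are undirected and loopless, and may have parallel edges. For a vertex set $A$, let $\partial A$ be the set of edges with exactly one end in $A$. A vertex set $R$ is *$q$-edge-connected* if every cut separating two of its vertices has at least $q$ edges. We write $G/S$ for the graph obtained by contracting the edge set $S$ and deleting loops.

**Definition 2 (Layouts).** Let $H$ be a tree or a cycle, where a cycle may have length two. Call its edges *gaps*. A *layout* of $G=(V,E)$ on $H$ consists of:

- a partition of $V$ into parts $V_x$, one for each node $x$ of $H$, such that every part contains both ends of some edge;
- for every edge between different parts $V_x$ and $V_y$, an $x$–$y$ path in $H$, called its *route*.

The *width* is the largest number of routes using one gap. Let $\mathrm{tree}_d(G)$ and $\mathrm{ring}_d(G)$ be the largest number of parts in a layout of width at most $d$ on a tree and on a cycle, respectively. The one-part layout counts for both.

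Besides Menger's theorem, we use four classical results. All have polynomial-time algorithms; see [Sch03].

**Fact 3.**

(a) *Splitting off* [Lov76, Mad78]. Suppose all degrees are even and $R$ is $q$-edge-connected. Then there are edge-disjoint trails with ends in $R$ which, viewed as edges, form a $q$-edge-connected graph on $R$.

(b) *Tree packing* [NW61, Tut61]. A $2q$-edge-connected graph has $q$ edge-disjoint spanning trees.

(c) *Path packing* [Lov76, Che77]. Suppose all degrees are even, and let $I_0,\dots,I_r$ be disjoint nonempty vertex sets, with $r\ge1$. Then there are edge-disjoint paths, each joining two different sets, with the following property. For every $a$, the number of paths with an end in $I_a$ equals the minimum size of a cut separating $I_a$ from the other sets.

(d) *Cut trees* [GH61]. There is a tree on $V$ such that deleting any of its edges $uv$ leaves the two sides of a minimum $u$–$v$ cut of $G$.

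**Group testing preliminaries.** A *demand* is a pair $(e,B)$ with $B\subseteq E$, $|B|\le d$ and $e\in E\setminus B$. A test $T\subseteq E$ *serves* the demand if $e\in T$ and $T\cap B=\emptyset$. Such a test certifies that $e$ is healthy when $B$ is the set of failures.

A family of tests, possibly with repetitions, is *$d$-disjunct* if it serves every demand. A nonempty family is *$\gamma$-robust* if every demand is served by at least a $\gamma$ fraction of its tests. In that case the failures can be recovered even when fewer than a $\gamma/2$ fraction of the outcomes are wrong.

Without constraints, a $d$-disjunct family of $O(d^2\log m)$ sets can be built in deterministic polynomial time [PR11]. For $d\ge2$ and $m$ large in terms of $d$, every $d$-disjunct family has $\Omega(d^2\log_d m)$ sets [DR82].

**Graph-constrained group testing.** A test is *connected* if its edges form a connected subgraph. We assume that the input graph has no isolated vertices and that $1\le d<m$.

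**Remark 4 (Why disjunctness?).** This is the design goal of [CKMS12, SW18]. A $d$-disjunct family identifies up to $d$ failures. Conversely, a family that identifies up to $d$ failures must distinguish $B$ from $B\cup\{e\}$ whenever $|B|<d$ and $e\notin B$, so it is $(d-1)$-disjunct. The cost of identification therefore lies between $t_{d-1}(G)$ and $t_d(G)$.

## 3 Related Work

**Graph-constrained group testing.** Harvey et al. [HPWYC07] studied special topologies, including paths, cycles and trees. They also had the idea of making a classical test connected by adding one of several disjoint spanning trees. Cheraghchi et al. [CKMS12] took random walks as tests. Spang and Wootters [SW18] took the large components of a random subgraph. We also begin with a random subgraph, but we join its components together instead of waiting for them to be large.

For *adaptive* testing, Karbasi and Zadimoghaddam [KZ12] gave a 2-approximation on every graph. We know of no earlier characterization of the non-adaptive optimum on all graphs.

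**Trees, cuts and rerouting.** Tree layouts are tree-cut decompositions of bounded adhesion [Wol15], with an added condition on the parts. Cycle layouts are a variant of cyclic cutwidth.

Our proof borrows four ideas. Using a packed tree that meets a given edge set very few times comes from Karger's minimum-cut algorithm [Kar00]. Lemma 10 is a version for trees of the path rerouting of Conforti, Hassin and Ravi [CHR03]. Lemma 11 uses successive maximal forests, as in Nagamochi and Ibaraki [NI92]. Lemma 13 ends with a standard multiplicative-weights argument [AHK12].

## 4 Results

### 4.1 Main result

Fix an integer $D\ge d$ and put
$$\varepsilon=1-\frac{d}{D+1}.$$
The choice $D=d$ gives $\varepsilon=1/(d+1)$. The choice $D=\lfloor(1+\delta)d\rfloor$, with $0<\delta\le1$, gives $\varepsilon\ge\delta/2$.

The algorithm calls Theorem 9, which supplies a constant $c>0$, an integer $\ell$, and a list $\mathcal H$ of connected subgraphs containing a given vertex set.

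> **Algorithm 1 (Build-Tests).** Repeat the following $\tau=\lceil120\,d(d+1)\ln(3m/d)\rceil$ times.
>
> 1. Put each edge into a set $S$ independently with probability $1/(d+1)$.
> 2. Call a vertex of $G/S$ a *terminal* if an edge of $S$ was contracted into it. Partition the terminals into *classes*, the maximal sets of terminals that are $(D+1)$-edge-connected in $G/S$.
> 3. For each class, apply Theorem 9 in $G/S$, and draw $\lceil \ell/(c\varepsilon^4)\rceil$ independent uniform members of $\mathcal H$.
> 4. For each drawn $H$, output the test consisting of the edges of $H$ and all edges of $S$ that were contracted into vertices of $H$.

**Theorem 5.** There is an absolute constant $C$ such that, for every graph $G$ and all $D\ge d$,
$$\max\{\mathrm{tree}_d(G),\mathrm{ring}_d(G)\}\le t_d(G)\le \frac{C}{\varepsilon^{4}}\,\mathrm{tree}_D(G)\,\mathrm{ring}_D(G)\,d^2\log\frac{3m}{d}.$$
Moreover:

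(i) Algorithm 1 runs in time polynomial in $m$ and $D$, and outputs at most this many connected tests. With probability at least $1-1/m$ they are $\gamma$-robust, where $\gamma=\varepsilon^4/(Cd\,\mathrm{tree}_D(G)\,\mathrm{ring}_D(G))$.

(ii) A deterministic polynomial-time algorithm outputs a $d$-disjunct family of at most $C\,\mathrm{tree}_d(G)\,\mathrm{ring}_d(G)\,d^6\log^2m$ connected tests.

The lower bound is the easy half, and we prove it now.

**Proposition 6.** If $G$ has a tree or cycle layout of width at most $d$ with $p$ parts, then there are $p$ demands, no two of which are served by the same connected test. Hence $t_d(G)\ge p$, and every $\gamma$-robust family of connected tests has $\gamma\le1/p$.

*Proof.* Assume $p\ge2$, and choose an edge $e_x$ inside each part $V_x$.

For a tree, fix a root. Let $B_x$ be the set of edges routed over the gap above $x$, with $B_x=\emptyset$ at the root. A connected test serving $(e_x,B_x)$ meets $V_x$ and stays within the parts at or below $x$. So the test determines $x$.

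For a cycle, number the parts in order, and let $B_i$ be the set of edges routed over the gap just before $V_i$. For $i<j$, every edge leaving $V_i\cup\dots\cup V_{j-1}$ lies in $B_i\cup B_j$. So no connected test avoiding $B_i\cup B_j$ contains both $e_i$ and $e_j$. ∎

Theorem 5 and Proposition 6 give the following answers to Question 1.

**Corollary 7.** Let $\mathcal G$ be any class of graphs. In (a)–(c), $d$ may depend on the graph.

(a) $t_d=\mathrm{poly}(d,\log m)$ on $\mathcal G$ if and only if $\mathrm{tree}_d$ and $\mathrm{ring}_d$ are $\mathrm{poly}(d,\log m)$ on $\mathcal G$.

(b) If both parameters are bounded on $\mathcal G$ at width $\lfloor(1+\delta)d\rfloor$ for a fixed $\delta>0$, then $t_d=O(d^2\log(3m/d))$ on $\mathcal G$.

(c) If either parameter is bounded on $\mathcal G$ at width $d$, then Algorithm 1 with $D=d$ is within a factor $O(d^6\log m)$ of optimal. This covers all $(d+1)$-edge-connected graphs, since they have $\mathrm{tree}_d=1$.

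(d) For fixed $d$, the graphs of $\mathcal G$ have $\Omega(1)$-robust families of $O(\log m)$ connected tests if and only if both parameters are bounded on $\mathcal G$ at width $d$.

**Optimality.** On a path, $\mathrm{tree}_d\ge m/2$ and $t_d\le m$, so the lower bound is attained up to a factor of two. The upper bound is attained up to the $\log d$ gap of the unconstrained bounds.

**Proposition 8.** Let $d\ge40$ be a multiple of $10$, let $D=1.1d$, and let $3\le p\le\ell$. There are connected graphs with $\mathrm{tree}_D\le p$, $\mathrm{ring}_D\le2\ell$ and $t_d=\Omega(p\ell\,d^2\log_dm)$.

*Proof.* Form a necklace from $\ell$ very large cliques arranged in a cycle, joining consecutive cliques by a bundle of $0.9d$ edges. Chain $p$ necklaces together with single edges.

Each necklace is $1.8d$-edge-connected, so no tree layout of width $D$ splits one. Thus $\mathrm{tree}_D\le p$.

A cycle layout of width $D$ splits no clique, since the cliques are more than $2D$-edge-connected. Suppose it splits a necklace. Every gap can be paired with a second gap so that the two together separate that necklace. So the necklace's own edges put at least $1.8d-D=0.7d$ routes on every gap. Hence at most one necklace is split, and $\mathrm{ring}_D\le\ell+p-1$.

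For a clique $Q$, let $B_Q$ consist of the bundle before $Q$ and the at most two single edges at its necklace. The tests that avoid $B_Q$ and contain an edge of $Q$ must be $(d/10-2)$-disjunct on the edges of $Q$. No connected test has this role for two cliques. Apply [DR82] to each of the $p\ell$ cliques. ∎

### 4.2 Instantiations for particular graphs

**Edge expanders.** Suppose $G$ has $n$ vertices and $|\partial A|\ge\alpha|A|$ whenever $|A|\le\beta n$. Let $D$ be the largest integer below $2\alpha$, and consider a layout of width $D$.

A leaf part has at least two vertices and fewer than $2\alpha$ boundary edges, so it has more than $\beta n$ vertices. Two adjacent parts of degree two have at least four vertices and fewer than $4\alpha$ boundary edges, so together they also have more than $\beta n$ vertices. Both parameters are therefore $O(1/\beta)$.

For constant $\beta,\delta$ and $d\le(2-\delta)\alpha$, we recover the $O(d^2\log(m/d))$ bound of [SW18]. Their dependence on small $\beta$ is better than our $\beta^{-2}$.

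**Hypercubes.** Take the $r$-dimensional cube with $r\ge5$, and let $D=2r-3$. The edge-isoperimetric inequality [Har64] gives $|\partial A|\ge|A|(r-\log_2|A|)$, and the right side is concave in $|A|$.

So a cut with at least two vertices on each side has at least $2r-2>D$ edges. A cut with at least eight on each side has at least $\min\{8(r-3),2^{r-1}\}>2D$ edges. Hence $\mathrm{tree}_D=1$ and $\mathrm{ring}_D\le7$.

Thus $O(d^2\log m)$ tests suffice for $d\le(2-\delta)(r-1)$, and $\mathrm{poly}(r)$ tests suffice for every $d\le2r-3$. At $d=2r-2$, all $m=r2^{r-1}$ edges must be tested individually [SW18].

**Thick cycles.** Replace each edge of an $n$-cycle by $d$ parallel edges. The minimum cut is $2d$ and $\mathrm{tree}_d=1$, but $t_d\ge\mathrm{ring}_d\ge\lfloor n/2\rfloor$. So rings cannot be omitted from the characterization. This graph is hard with minimum cut $2d$, whereas the hypercube is easy with minimum cut about $d/2$.

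### 4.3 Overview of approach

The random set $S$ is a classical test, and the task is to connect its components without touching a failure. If there are many classes, a cut tree yields a large tree layout. So it remains to connect one class.

Double every edge, so that $d$ failures become $2d$. Tree packing gives $D+1$ disjoint trees on the class. The failures may hit all of them, but they hit some tree $T$ at most once.

We do not know which edge of $T$ is hit. So we delete a set $F$ of its edges and prepare more than $2d$ disjoint ways to reconnect the pieces. If the damaged edge is in $F$, one of these repairs succeeds.

The heart of the proof is that $F$ can contain a sizeable fraction of $T$. We grow $F$ greedily and reroute the existing repairs so that they leave most of the graph's capacity unused. If $F$ is small and still cannot grow, then $T$ has a long stretch in which every interval has a small cut. Such a stretch yields a ring.

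## 5 Proofs

Given a set $R$ of terminals, an *$R$-ring* is a cycle layout in which every part is required to contain a terminal rather than an edge. The one-part layout is again allowed.

**Theorem 9.** There is an absolute constant $c\in(0,1)$ with the following property. Let $R$ be a nonempty $(D+1)$-edge-connected vertex set of a graph $G$. In deterministic time polynomial in $D$ and the size of $G$, one can find an integer $\ell\ge1$ and a list $\mathcal H$ of connected subgraphs, each containing $R$, such that:

(i) $G$ has an $R$-ring of width at most $D$ with at least $\ell$ parts;

(ii) $|\mathcal H|=O(D^2\varepsilon^{-2}\ell\log(2|R|))$;

(iii) every set of at most $d$ edges is avoided by at least a $c\varepsilon^4/\ell$ fraction of $\mathcal H$.

For $R=V$ and $D=d$, this gives $O(d^4\ell\log|V|)$ spanning trees such that any $d$ edges miss one of them. At least $\ell$ trees are necessary, since a spanning tree avoids the edges over at most one gap of a ring.

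### 5.1 Proof of Theorem 5, assuming Theorem 9

The lower bound is Proposition 6. For the upper bound, first fix any edge set $S$.

*There are at most $\mathrm{tree}_D(G)$ classes.* We may assume that there is a terminal. Take a cut tree of $G/S$ from Fact 3(d), and contract its edges whose cuts exceed $D$. Two vertices now share a node exactly when they are $(D+1)$-edge-connected. Repeatedly merge a node containing no terminal into a neighbor. The result has one node per class, and all its cuts have size at most $D$. Undoing the contraction of $S$ gives a tree layout of $G$, because every part contains an edge of $S$.

*Every call to Theorem 9 returns $\ell\le\mathrm{ring}_D(G)$.* For the same reason, an $R$-ring of $G/S$ gives a cycle layout of $G$ with the same width.

So each round outputs $O(\varepsilon^{-4}\,\mathrm{tree}_D(G)\,\mathrm{ring}_D(G))$ tests, and all of them are connected.

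Now fix a demand $(e,B)$. We may assume $|B|=d$. In one round,
$$\Pr[e\in S,\ B\cap S=\emptyset]=\frac1{d+1}\Big(1-\frac1{d+1}\Big)^d\ge\frac1{3(d+1)}.$$
Condition on such an $S$. Then $e$ is contracted into a terminal. By Theorem 9(iii), with probability at least $1-\exp(-1)>3/5$, some subgraph drawn for that terminal's class avoids $B$. The resulting test serves $(e,B)$.

Each round therefore serves the demand independently with probability at least $1/(5(d+1))$. By the Chernoff bound, fewer than $\tau/(10(d+1))$ rounds serve it with probability at most
$$\exp\Big(-\frac{\tau}{40(d+1)}\Big)\le(3m/d)^{-3d}.$$
There are at most $m\binom md\le(3m/d)^{2d}$ demands with $|B|=d$. The total failure probability is thus at most $(3m/d)^{-d}\le1/m$. This proves (i) and the upper bound.

For (ii), take $D=d$. Let $S$ range over the $O(d^2\log m)$ sets of the family in [PR11], and use every member of each list $\mathcal H$. For each demand, some $S$ contains $e$ and avoids $B$, and some member of the relevant list avoids $B$. Each list has $O(d^4\,\mathrm{ring}_d(G)\log m)$ members, which gives the stated count. ∎

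### 5.2 Proof of Theorem 9

If $|R|=1$, take $\ell=1$ and the one-vertex subgraph. Assume $|R|\ge2$.

We try $\ell=1,2,\dots$ in turn. Each attempt produces either the list or an $R$-ring of width at most $D$ with more than $\ell$ parts. Some attempt with $\ell\le|R|$ must produce the list, and the first one that does also satisfies (i).

So fix $\ell$, and put
$$\sigma=D-d,\qquad k=2d+1+\sigma,\qquad \theta=2d+\lfloor3\sigma/2\rfloor,$$
$$g=\lceil21/\varepsilon\rceil,\qquad h=g(2\ell+1)+1,\qquad K=4g(2h+1).$$
We will use
$$\sigma+1=\varepsilon(D+1),\qquad \sigma<k\le2(D+1),\qquad\theta\le2D,\qquad K=O(\ell/\varepsilon^2).$$

For $A\subseteq R$, let $\lambda(A)$ be the minimum of $|\partial W|$ in $G$ over vertex sets $W$ with $W\cap R=A$. Then $\lambda(A)\ge D+1$ whenever $\emptyset\ne A\ne R$.

Let $G^{(2)}$ be $G$ with every edge doubled. A *strand* is a trail in $G^{(2)}$ with both ends in $R$. We often regard a strand as an edge between its ends.

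Fix an arbitrary tree $T$ on the vertex set $R$. Its edges need not be edges of $G$. For $F\subseteq E(T)$:

- the *pieces* are the vertex sets of the $|F|+1$ components of $T-F$;
- a *patch* is a set of $|F|$ strands that completes $T-F$ to a tree on $R$;
- $F$ is *removable* if it has $k$ patches whose $k|F|$ strands are pairwise edge-disjoint in $G^{(2)}$.

Our algorithms always store a removable set together with its patches. The first lemma moves the patches out of the way of any given family of strands.

**Lemma 10.** Let $F$ be removable, and let $\mathcal M$ be a family of edge-disjoint strands. The $k$ patches can be chosen so that at most $2k|F|$ members of $\mathcal M$ share an edge with them.

*Proof.* Direct each member of $\mathcal M$ arbitrarily. We maintain a division of every patch strand into a *handle*, a *core* and a second handle. Each handle, read from its end of the strand, is either empty or an initial segment of a member of $\mathcal M$. Initially all handles are empty.

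Call $M\in\mathcal M$ *busy* if some nonempty handle is an initial segment of $M$. At most $2k|F|$ members are busy.

Suppose a member $M$ that is not busy shares an edge with a patch. Let $a$ be the first such edge along $M$, and let $x$ be the end of $a$ that $M$ reaches first. All handle edges lie in busy members, so $a$ lies in the core of some patch strand $Q$.

Deleting $Q$ from the tree formed by $T-F$ and its patch leaves two components. The starting terminal $u$ of $M$ lies in one of them. Let $v$ be the end of $Q$ in the other. Replace $Q$ by the strand that follows $M$ from $u$ to $x$ and then follows $Q$ to $v$.

The portion of $M$ before $a$ uses no patch edge, so the strands remain edge-disjoint trails. The new strand joins the two components, so we still have a patch.

Keep the old handle at $v$. At $u$, take the portion of $M$ before $a$ as the handle, and extend it by $a$ if the new strand uses $a$. The new core is part of the old core and omits $a$, so the total number of core edges has decreased.

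The process therefore stops after polynomially many steps. At that point only busy members share edges with patches. ∎

Call $I\subseteq R$ a *block* for $F$ if it spans a subtree of $T$, contains no end of an edge of $F$, and satisfies one of the following:

1. exactly one edge of $T$ leaves $I$;
2. exactly two edges of $T$ leave $I$, and $\lambda(I)>\theta$.

**Lemma 11.** Let $F\ne\emptyset$ be removable, and suppose we have at least $g|F|$ disjoint blocks for $F$. Then $F\cup\{f\}$ is removable for some edge $f$ of $T$ that leaves one of these blocks.

*Proof.* Put $q(I)=k$ for a block of the first kind and $q(I)=2k-1$ for a block of the second kind. In both cases
$$2\lambda(I)\ge q(I)+\sigma. \tag{1}$$
Indeed, in the first case $2\lambda(I)\ge2D+2>k+\sigma$. In the second case $2\lambda(I)\ge2\theta+2\ge4d+3\sigma+1=2k-1+\sigma$.

*Choosing a block.* Apply Fact 3(c) in $G^{(2)}$ to the blocks and the set of remaining terminals, which is nonempty because $F\neq\emptyset$. We obtain a family $\mathcal M$ of edge-disjoint strands. For each block $I$, exactly $2\lambda(I)$ of them have an end in $I$, and none has both ends there.

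Choose the patches by Lemma 10, and discard the at most $2k|F|$ members of $\mathcal M$ that share an edge with them. View the remaining members as edges between pieces. Successively set aside $3k$ maximal forests on the pieces, each with at most $|F|$ strands. Call the strands left over *spare*.

At most $5k|F|$ members of $\mathcal M$ are not spare. The number of their ends is at most
$$10k|F|\le20(D+1)|F|<(\sigma+1)g|F|.$$
So some block $I$ contains at most $\sigma$ of these ends. By (1), at least $q(I)$ spare strands have an end in $I$.

*Finding paths.* Let $P$ be the piece containing $I$. Form a graph $\Gamma$ whose nodes are $I$, $P\setminus I$ and the other pieces. Its edges are the forest strands and the spare strands. We claim that every node set $\mathcal A$ containing $I$ but not $P\setminus I$ has at least $q(I)$ boundary edges.

This is immediate if all spare strands at $I$ leave $\mathcal A$. Otherwise a spare strand joins $I$ to some piece $Q\in\mathcal A$ with $Q\ne P$. By maximality, each of the $3k$ forests contains a path from $Q$ to $P$. At most $\sigma$ of these paths enter $P$ in $I$. The others lead from $Q$ to $P\setminus I$, so each contains a strand leaving $\mathcal A$. There are at least $3k-\sigma>q(I)$ of them, which proves the claim.

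By Menger's theorem, $\Gamma$ has $q(I)$ edge-disjoint paths from $I$ to $P\setminus I$. In $T$, the set $P\setminus I$ has one component for each edge leaving $I$. By the choice of $q(I)$, at least $k$ of the paths end in the same component $P'$. Let $f$ be the edge of $T$ between $I$ and $P'$.

*Extending the patches.* Pair these $k$ paths with the $k$ patches. A patch together with $T-F-f$ forms a forest with two components. One component contains $I$, the other contains $P'$, and each piece other than $P$ lies entirely in one of them. So the paired path has a strand joining the two components. Add that strand to the patch.

The added strands are distinct members of $\mathcal M$ that were not discarded. All strands therefore remain edge-disjoint, and $F\cup\{f\}$ is removable. ∎

The next lemma handles the case where blocks cannot be found. The idea is to split a nested sequence of cuts into two parallel lanes and keep the narrower lane.

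**Lemma 12.** Let $J_1,\dots,J_{2h}$ be disjoint nonempty subsets of $R$ with $\lambda(J_a\cup\dots\cup J_b)\le\theta$ for all $a\le b$. Then we can find an $R$-ring of width at most $D$ with more than $\ell$ parts.

*Proof.* Choose a vertex set $U$ with $U\cap R=J_1\cup\dots\cup J_h$ and $|\partial U|\le\theta$. For $1\le t\le h$, choose $C_t$ of minimum boundary size subject to
$$C_t\cap R=J_{h-t+1}\cup\dots\cup J_{h+t}.$$
By submodularity of cuts, $C_t\cup C_{t+1}$ is also a minimizer for index $t+1$. So we may assume $C_1\subseteq\dots\subseteq C_h$.

For $t<h$, put $Z_t=C_{t+1}\setminus C_t$. This layer contains $J_{h-t}$, which lies inside $U$, and $J_{h+t+1}$, which lies outside $U$.

Divide the $h-1$ layers into $g$ groups of $2\ell+1$ consecutive layers. The edges of $\partial U$ have at most $2\theta$ ends, and $2\theta/g\le4D\varepsilon/21<(\sigma+1)/4$. So some group $Z_u,\dots,Z_v$ contains at most $\sigma/4$ of these ends.

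For each $t\in\{u,\dots,v\}$, one of $U$ and $V\setminus U$ contains both ends of at most $\theta/2$ edges of $\partial C_t$. The same side $W$ works for at least $\ell+1$ values of $t$. Call these values *good*.

Put $V_t=W\cap Z_t$ for $u\le t\le v$, and let $V_0$ contain all other vertices. Arrange the parts on a cycle in the order $V_0,V_u,\dots,V_v$. Give each vertex of $W$ a position:

- position $u-1$ if it lies in $C_u$;
- position $t$ if it lies in $V_t$, for $u\le t\le v$;
- position $v+1$ if it lies outside $C_{v+1}$.

The two extreme positions both represent $V_0$.

Route each edge inside $W$ that joins different parts through the positions between its ends. Such an edge uses the gap just before $V_t$ only if it belongs to $\partial C_t$. Every other edge joining different parts belongs to $\partial U$ and has an end in the chosen group. There are at most $\sigma/4$ of these, and we route them arbitrarily.

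For good $t$, the number of routes over the gap before $V_t$ is at most
$$\theta/2+\sigma/4\le d+3\sigma/4+\sigma/4=D.$$
Contract all other gaps, merging the corresponding parts, and drop the routes of edges that now lie inside a part. At least $\ell+1$ parts remain. Each contains some $V_t$ with $t$ good, and hence a terminal. ∎

**Lemma 13.** In polynomial time, we can find either an $R$-ring of width at most $D$ with more than $\ell$ parts, or a list of $N=\lceil4K\ln|R|\rceil$ removable sets in which every edge of $T$ appears at least $N/(4K)$ times.

*Proof.* We stop if we ever find such a ring.

*Step 1: If $\emptyset\ne F\subseteq X\subseteq E(T)$, $F$ is removable and $|X|\ge K|F|$, then we can add an edge of $X\setminus F$ to $F$ and keep it removable.*

Contract the edges of $T$ outside $X$, obtaining a tree with $|X|$ edges. Mark the at most $2|F|$ nodes incident to $F$. Every unmarked leaf is a block of the first kind. If there are at least $g|F|$ of them, apply Lemma 11.

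Otherwise, fewer than $(g+2)|F|$ nodes are marked or are leaves. A tree has fewer nodes of degree at least three than leaves. So fewer than $(2g+4)|F|\le3g|F|$ nodes are marked or have degree other than two. These nodes divide the tree into fewer than $3g|F|$ paths.

From these paths, cut out edge-disjoint subpaths with $2h+1$ edges each. We obtain at least
$$\frac{|X|}{2h+1}-3g|F|\ge g|F|$$
subpaths. Their interiors are disjoint and consist of unmarked nodes of degree two.

Let $J_1,\dots,J_{2h}$ be the interior nodes of one subpath, viewed as subsets of $R$. Every run $J_a\cup\dots\cup J_b$ spans a subtree of $T$ and contains no end of an edge of $F$. Exactly two edges of $T$ leave it, and both are in $X\setminus F$.

If every subpath has a run with $\lambda>\theta$, these runs are disjoint blocks, and Lemma 11 applies. Otherwise Lemma 12 gives the ring.

*Step 2: For any nonnegative weights on $E(T)$, we can find a removable set carrying at least a $1/K$ fraction of the weight.*

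Order the edges as $f_1,f_2,\dots$, with weights $w_1\ge w_2\ge\cdots$. The set $\{f_1\}$ is removable, because $G^{(2)}$ has $2(D+1)\ge k$ edge-disjoint paths between its two pieces.

Start with $F=\{f_1\}$. While $K|F|\le|E(T)|$, apply Step 1 with $X=\{f_1,\dots,f_{K|F|}\}$. The final set has weight at least
$$w_1+w_K+w_{2K}+\cdots\ \ge\ \frac1K\sum_iw_i.$$

*Step 3: Building the list.*

Start with unit weights. Apply Step 2 a total of $N$ times, each time halving the weights of the chosen edges. Each application multiplies the total weight by at most $1-1/(2K)$. If an edge is chosen $j$ times, then
$$2^{-j}\le|R|\exp(-N/(2K))\le\exp(-N/(4K)),$$
so $j\ge N/(4K)$.

The steps use only minimum cuts, disjoint paths, spanning forests, Fact 3(c) and the rerouting of Lemma 10. All take polynomial time. ∎

*Completing the proof of Theorem 9.* In $G^{(2)}$ all degrees are even, and $R$ is $2(D+1)$-edge-connected. By Fact 3(a) and (b), there are $D+1$ trees on $R$ whose edges are pairwise edge-disjoint strands. Apply Lemma 13 to each tree. If it returns a ring, this attempt is over.

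Otherwise, consider each tree $T$, each of its $N$ removable sets $F$, and each of the $k$ patches of $F$. Put into $\mathcal H$ the subgraph of $G$ traced by the strands of $T-F$ and of the patch. This subgraph is connected and contains $R$. The list has $(D+1)Nk$ members, which proves (ii).

Let $B$ be a set of at most $d$ edges of $G$. It has at most $2d$ copies in $G^{(2)}$. Choose the tree, the removable set and the patch uniformly, in that order.

1. At most $d$ trees have two or more strands meeting these copies. So with probability at least $(D+1-d)/(D+1)=\varepsilon$, at most one strand of $T$ meets them.
2. Given such a $T$, the set $F$ contains that strand, if there is one, with probability at least $1/(4K)$.
3. Given $T$ and $F$, at most $2d$ of the $k$ patches meet the copies. The chosen patch avoids them with probability at least $(\sigma+1)/k\ge\varepsilon/2$.

When all three events occur, the subgraph avoids $B$. This has probability at least $\varepsilon^2/(8K)=\Omega(\varepsilon^4/\ell)$, which proves (iii). ∎

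## 6 Conclusion

Up to polynomial factors, the cost of requiring connected tests is governed on every graph by its thin tree layouts and thin cycle layouts. Three questions remain open.

1. Algorithm 1 uses $O(d^6\log m)\,t_d(G)^2$ tests on every graph, and it is near-optimal when either parameter is small. Can $t_d(G)$ be approximated within $\mathrm{poly}(d,\log m)$ on all graphs? This would require deciding when different classes can share tests.
2. Does $t_d=O(\mathrm{tree}_d\,\mathrm{ring}_d\,d^2\log m)$ hold with no slack in the width? Can a deterministic construction match it?
3. Remark 4 locates the cost of identification between $t_{d-1}$ and $t_d$. Which obstructions govern identification at exactly $d$ failures?
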